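\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\ESO}{\mathrm{ESO}}
\newcommand{\dep}{{=}}
\newcommand{\NT}[1]{\mathrm{NTIME}_{\mathrm{RAM}}(n^{#1})}
\newcommand{\ESOv}[1]{\ESO_f({#1}\forall)}
\newcommand{\ESOav}[1]{\ESO_f({#1}\mbox{\rm-ary},{#1}\forall)}
\newcommand{\inc}[1]{\FO(\subseteq)({#1}\forall)}
\newcommand{\ind}[1]{\FO(\bot_{\rm c})({#1}\forall)}
\newcommand{\pind}[1]{\FO(\bot)({#1}\forall)}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\begin{document}
\title{A short proof of the hierarchy theorems for inclusion and independence logic with strict semantics}
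\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hannula and Kontinen proved that, under the strict team semantics, inclusion logic with $k$ universal quantifiers is equivalent to the fragment $\ESOv{k}$ of existential second-order logic, and so captures $\NT{k}$. We give a short proof by two direct translations, which need neither a prenex normal form theorem nor a normal form for terms. Two further lemmas yield the same exact characterization for independence logic, where the earlier bounds did not match.
\end{abstract}

\section{Introduction}

This article concerns inclusion logic $\FO(\subseteq)$ \cite{galliani12} and independence logic $\FO(\bot_{\rm c})$ \cite{gv13}, two relatives of dependence logic $\FO(\dep(\ldots))$ \cite{vaananen07}. Their formulas are evaluated on sets of assignments. An inclusion atom $\vec u\subseteq\vec v$ says that each value of $\vec u$ is also a value of $\vec v$. An independence atom $\vec v\,\bot_{\vec u}\,\vec w$ says that, once $\vec u$ is fixed, the values of $\vec v$ and $\vec w$ occur in all combinations. We work with the strict semantics and with the fragments $\inc{k}$ and $\ind{k}$, whose sentences have at most $k$ universal quantifiers. Our aim is a simple proof that
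\[ \inc{k}=\NT{k}. \]

The following results form the background.
\begin{itemize}
\item Grandjean and Olive \cite{go04} characterized $\NT{k}$ by $\ESOv{k}$, the existential second-order sentences in Skolem form with $k$ universal first-order quantifiers.
\item Durand and Kontinen \cite{dk12} showed that dependence logic with $k$ universal quantifiers is contained in $\ESOv{k}$, which is in turn contained in dependence logic with $2k$ universal quantifiers.
\item Under the lax semantics, inclusion logic captures polynomial time on ordered structures \cite{gh13}. Under the strict semantics it is equivalent to $\ESO$ \cite{ghk13}.
\end{itemize}

Hannula and Kontinen \cite{hk15} proved the following for the strict semantics, the first item being their main theorem:
\begin{enumerate}
\item $\inc{k}=\ESOv{k}=\NT{k}$,
\item $\ind{k}\le\ESOv{(k+1)}$,
\item $\ESOv{k}\le\ind{2k}$.
\end{enumerate}
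The longest part of their argument is a prenex normal form theorem. It is delicate because, under the strict semantics, satisfaction can depend on variables that do not occur in the formula, so the usual rules for moving quantifiers fail. A second induction then translates the quantifier-free part into $\ESO$. For the converse they first apply a normal form for nested terms \cite[Proposition 3.6]{dk12}.

We avoid both normal forms. For the upper bound we Skolemize the sentence where it stands. No quantifier is moved and no variable is dropped from a team, so the difficulty just mentioned never arises. For the lower bound we give every subterm its own variable, which handles any depth of nesting at once. Together these translations show, without any outside result, that $\inc{k}$ equals the $k$-ary part of $\ESOv{k}$. Item 1 then follows from the Grandjean--Olive theorem, which is also used in \cite{hk15}.

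With two more lemmas we replace items 2 and 3 by the equality
\[ \ind{k}=\ESOv{k}, \]
which answers the question left open at the end of \cite{hk15}. These lemmas play no part in the proof of item 1.

Several ingredients are borrowed. From \cite{hk15} come the description of a team by functions of the universal variables, the translations of dependence and inclusion atoms under that description, and the use of an inclusion atom to look up a value of a function. Following the choices made along the syntax tree is familiar from the game semantics \cite{vaananen07,gradel13}, and a translation indexed by subformulas is used for prenex sentences under the lax semantics in \cite{ghk13}. Naming subterms by variables is a classical device. Lemma \ref{incind} adapts Galliani's definition of inclusion from independence \cite{galliani12}; that definition uses universal quantifiers, and we remove them by a colouring argument.

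Section 2 fixes the definitions and states the theorem of Grandjean and Olive. Section 3 contains the Skolemization lemma. The main theorem is proved in Sections 4.1 and 4.2, and independence logic is treated in Section 4.3.

\section{Preliminaries}

\subsection{Team Semantics}

Throughout, $k\ge1$, vocabularies are finite, and structures are finite. As in \cite{hk15}, structures have at least two elements and formulas are in negation normal form. Equalities between tuples, and implications between first-order formulas, are the usual abbreviations.

A \emph{team} $X$ of a structure $\M$ is a set of assignments from a common finite set of variables into the universe $M$. We write $X(\vec v)=\{s(\vec v)\mid s\in X\}$.

\begin{defi}[Strict semantics]
The relation $\M\models_X\phi$ is given by the following rules.
\begin{description}
\item[lit:] A first-order literal holds in $X$ iff every $s\in X$ satisfies it.
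\item[$\wedge$:] $\psi_0\wedge\psi_1$ holds in $X$ iff both conjuncts do.
\item[$\vee$:] $\psi_0\vee\psi_1$ holds in $X$ iff, for some $Y\subseteq X$, $\psi_0$ holds in $Y$ and $\psi_1$ holds in $X\setminus Y$.
\item[$\exists$:] $\exists y\,\psi$ holds in $X$ iff, for some $F\colon X\to M$, $\psi$ holds in $X[F/y]=\{s[F(s)/y]\mid s\in X\}$.
\item[$\forall$:] $\forall x\,\psi$ holds in $X$ iff $\psi$ holds in $X[M/x]=\{s[a/x]\mid s\in X,\ a\in M\}$.
\end{description}
For a sentence $\phi$, we write $\M\models\phi$ if $\M\models_{\{\emptyset\}}\phi$.
\end{defi}

An immediate induction gives \emph{flatness}: a first-order formula holds in $X$ iff every $s\in X$ satisfies it in the ordinary sense.

\subsection{Dependency atoms}

\begin{defi}
Let $\vec u,\vec v,\vec w$ be tuples of variables and $v$ a variable.
\begin{itemize}
\item The \emph{dependence atom} $\dep(\vec u,v)$ holds in $X$ iff any two members of $X$ that agree on $\vec u$ agree on $v$.
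\item The \emph{inclusion atom} $\vec u\subseteq\vec v$, where $|\vec u|=|\vec v|$, holds in $X$ iff $X(\vec u)\subseteq X(\vec v)$.
\item The \emph{independence atom} $\vec v\,\bot_{\vec u}\,\vec w$ holds in $X$ iff, whenever $s,s'\in X$ agree on $\vec u$, some $s''\in X$ agrees with $s$ on $\vec u\vec v$ and with $s'$ on $\vec w$. If $\vec u$ is empty, the atom is \emph{pure} and is written $\vec v\,\bot\,\vec w$.
\end{itemize}
\end{defi}

Note that $\vec v\,\bot\,\vec v$ says that $\vec v$ is constant in the team. For $\C\subseteq\{\dep(\ldots),\subseteq,\bot_{\rm c},\bot\}$, the logic $\FO(\C)$ adds the atoms in $\C$ to first-order logic. Here $\bot_{\rm c}$ stands for all independence atoms and $\bot$ for the pure ones.

\subsection{Expressive power and complexity}

We write $\mathcal L\le\mathcal L'$ if each sentence of $\mathcal L$ has the same models as some sentence of $\mathcal L'$, and use $=$ and $<$ accordingly.

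\begin{defi}
\begin{enumerate}
\item $\FO(\C)(k\forall)$ consists of the sentences of $\FO(\C)$ that have at most $k$ universal quantifiers and quantify no variable twice.
\item $\ESOv{k}$ consists of the sentences $\exists f_1\ldots\exists f_m\forall x_1\ldots\forall x_r\,\psi$, where $r\le k$, $\psi$ is quantifier-free, and the $f_i$ are function symbols, possibly nullary.
\item $\ESOav{k}$ consists of the sentences of $\ESOv{k}$ in which each $f_i$ has arity at most $k$.
\end{enumerate}
\end{defi}

The last two logics are closed under conjunction: rename the quantified functions apart and let the conjuncts share their universal variables.

A class of structures is in $\NT{k}$ if a nondeterministic unit-cost RAM recognizes it in $O(n^k)$ steps, using only integers of size $O(n^k)$ as addresses and contents. Here $n$ is the size of the universe, and the machine can look up the values of the input relations and functions directly.

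\begin{thm}[\cite{go04}; see also {\cite[Theorem 2.18]{dk12}}]\label{GO}
For every vocabulary and every $k\ge1$,
\[ \ESOav{k}=\ESOv{k}=\NT{k}. \]
\end{thm}

\section{A Skolemization lemma}

Fix a sentence $\phi\in\FO(\C)(k\forall)$. We show that the teams which witness its truth can be described by quantifier-free formulas in its universal variables. Subformulas are understood as nodes of the syntax tree of $\phi$, and the \emph{leaves} are the literals and the dependency atoms. For a subformula $\psi$, let $V_\psi$ be the set of variables quantified strictly above $\psi$, and let $\vec x_\psi$ list the universally quantified ones, outermost first. Thus $|\vec x_\psi|\le k$.

\begin{defi}
Introduce a function symbol $f_\psi$ for each subformula $\psi=\exists y\,\psi_0$, and two function symbols $p_\psi,q_\psi$ for each subformula $\psi=\psi_0\vee\psi_1$, all of arity $|\vec x_\psi|$. We call these the \emph{Skolem symbols}.
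\begin{itemize}
\item Put $\hat x:=x$ if $x$ is universally quantified, and $\hat y:=f_\psi(\vec x_\psi)$ if $y$ is quantified at $\psi=\exists y\,\psi_0$. For a tuple or a literal, the hat is applied to each variable.
\item The \emph{guard} $G_\psi(\vec x_\psi)$ is a conjunction with one literal for each disjunction $\eta$ strictly above $\psi$. The literal is $p_\eta(\vec x_\eta)=q_\eta(\vec x_\eta)$ if $\psi$ lies in the left disjunct of $\eta$, and its negation otherwise. The empty conjunction is true.
\item Let $\M^*$ be an expansion of $\M$ by the Skolem symbols. For $\vec a\in M^{|\vec x_\psi|}$, let $s_{\vec a}$ be the assignment on $V_\psi$ that sends $v$ to the value of $\hat v$ in $\M^*$ at $\vec x_\psi=\vec a$. Put
\[ X_\psi:=\{s_{\vec a}\mid \M^*\models G_\psi(\vec a)\}. \]
\end{itemize}
\end{defi}

Since $s_{\vec a}(\vec x_\psi)=\vec a$, the map $s\mapsto s(\vec x_\psi)$ is injective on $X_\psi$. Moreover, $X_\psi$ depends only on the Skolem symbols of the nodes strictly above $\psi$.

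\begin{lem}\label{skolem}
$\M\models\phi$ iff there is an expansion $\M^*$ such that $\M\models_{X_\alpha}\alpha$ for every leaf $\alpha$.
\end{lem}

\begin{proof}
In any expansion, $X_\phi=\{\emptyset\}$, and the definition gives the following identities.
\begin{itemize}
\item If $\psi=\psi_0\wedge\psi_1$, then $X_{\psi_0}=X_{\psi_1}=X_\psi$.
\item If $\psi=\forall x\,\psi_0$, then $X_{\psi_0}=X_\psi[M/x]$.
\item If $\psi=\exists y\,\psi_0$, then $X_{\psi_0}=X_\psi[F/y]$, where $F(s)=f_\psi(s(\vec x_\psi))$.
\item If $\psi=\psi_0\vee\psi_1$, then $X_{\psi_0}=\{s\in X_\psi\mid p_\psi(s(\vec x_\psi))=q_\psi(s(\vec x_\psi))\}$ and $X_{\psi_1}=X_\psi\setminus X_{\psi_0}$.
\end{itemize}

\emph{If-part.} Each identity is an instance of the corresponding semantic rule. Hence $\M\models_{X_\psi}\psi$ propagates from the leaves to the root.

\emph{Only-if part.} We interpret the Skolem symbols from the root downwards, maintaining $\M\models_{X_\psi}\psi$. This holds at the root and is inherited through $\wedge$ and $\forall$. At an existential quantifier the semantics provides a witness $F\colon X_\psi\to M$. As $s\mapsto s(\vec x_\psi)$ is injective, we can choose $f_\psi$ with $f_\psi(s(\vec x_\psi))=F(s)$ for all $s\in X_\psi$. At a disjunction the semantics provides a witness $Y\subseteq X_\psi$. By injectivity and $|M|\ge2$, we can choose $p_\psi$ and $q_\psi$ so that $X_{\psi_0}=Y$.
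\end{proof}

\section{The fragments $\FO(\C)(k\forall)$ and $\ESO$}

\subsection{A translation into $\ESO$}

\begin{prop}\label{upper}
$\inc{k}\le\ESOav{k}$ and $\FO(\dep(\ldots),\subseteq)(k\forall)\le\ESOv{k}$.
\end{prop}

\begin{proof}
Let $\alpha$ be a leaf of the given sentence $\phi$. Write $\vec x$ for $\vec x_\alpha$ and $G$ for $G_\alpha$, and let $\hat{u}(\vec x)$ and $\hat{v}(\vec x)$ be the hatted versions of $\vec u$ and $\vec v$. Define $\tau_\alpha$ as
\[
\begin{array}{ll}
\forall\vec x\,\big(G(\vec x)\to\hat\alpha\big) & \text{if $\alpha$ is a literal},\\[1mm]
\exists\vec g\,\forall\vec x\,\big(G(\vec x)\to(G(\vec g(\vec x))\wedge\hat u(\vec x)=\hat v(\vec g(\vec x)))\big) & \text{if $\alpha$ is }\vec u\subseteq\vec v,\\[1mm]
\exists h\,\forall\vec x\,\big(G(\vec x)\to\hat w=h(\hat u(\vec x))\big) & \text{if $\alpha$ is }\dep(\vec u,w).
\end{array}
\]
Here $\vec g$ consists of $|\vec x|$ function symbols of arity $|\vec x|$. The second line says that for each $s_{\vec a}\in X_\alpha$ there is $s_{\vec b}\in X_\alpha$ with $s_{\vec a}(\vec u)=s_{\vec b}(\vec v)$, namely for $\vec b=\vec g(\vec a)$. The other two lines likewise restate the semantic rules. Thus
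\begin{equation}\label{leaf}
\M^*\models\tau_\alpha\iff\M\models_{X_\alpha}\alpha .
\end{equation}
By Lemma \ref{skolem}, $\phi$ is equivalent to $\bigwedge_\alpha\tau_\alpha$ with the Skolem symbols existentially quantified. By closure under conjunction, this can be written in $\ESOv{k}$. Only the symbols $h$, which come from dependence atoms, can have arity above $k$.
\end{proof}

\subsection{Capturing $\NT{k}$ with inclusion logic}

\begin{prop}\label{lower}
$\ESOav{k}\le\inc{k}$.
\end{prop}

\begin{proof}
Let $\phi=\exists f_1\ldots\exists f_m\forall x_1\ldots\forall x_k\,\psi$ with all arities at most $k$, adding idle universal quantifiers if needed. Take a new variable $y_i$ for each $f_i$, and let $\vec y_r$ list those $y_i$ for which $f_i$ has arity $r$. Let $T$ be the set of all terms and subterms in $\psi$, and take a new variable $z_t$ for each $t\in T$. Define $\delta_t$ as
\[
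\begin{array}{ll}
z_t=t & \text{if $t$ is a variable},\\[1mm]
z_t=h(z_{t_1},\ldots,z_{t_r}) & \text{if $t=h(t_1,\ldots,t_r)$ with $h$ in the vocabulary},\\[1mm]
z_{t_1}\ldots z_{t_r}z_t\subseteq x_1\ldots x_r y_i & \text{if $t=f_i(t_1,\ldots,t_r)$},
\end{array}
\]
where $r=0$ is allowed. Obtain $\psi^*$ from $\psi$ by replacing each maximal term $t$ by $z_t$, and let
\begin{equation}\label{star}
\phi^*:=\exists\vec y_0\,\forall x_1\exists\vec y_1\,\ldots\,\forall x_k\exists\vec y_k\ \exists(z_t)_{t\in T}\ \Big(\psi^*\wedge\bigwedge_{t\in T}\delta_t\Big).
\end{equation}

When $\vec y_r$ is quantified, the team has exactly one assignment for each value of $x_1\ldots x_r$. So choosing witnesses for $\vec y_0,\ldots,\vec y_k$ is the same as choosing interpretations $\vec f$ of $f_1,\ldots,f_m$. Fix such a choice, and let $X$ be the team obtained after any choice of witnesses for the $z_t$. For $f_i$ of arity $r$, the relation $X(x_1\ldots x_ry_i)$ is the graph of $f_i$. Hence the inclusion atom $\delta_t$ says precisely that
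\[ s(z_t)=f_i(s(z_{t_1}),\ldots,s(z_{t_r}))\quad\text{for all }s\in X. \]
By induction on terms, $X$ satisfies all the $\delta_t$ iff, for all $s\in X$ and $t\in T$, the element $s(z_t)$ is the value of $t$ under $s$ in $(\M,\vec f\,)$. Exactly one choice of witnesses for the $z_t$ has this property. For that choice, flatness and $X(x_1\ldots x_k)=M^k$ show that $X$ satisfies $\psi^*$ iff $(\M,\vec f\,)\models\forall x_1\ldots\forall x_k\,\psi$. Therefore $\phi^*$ is equivalent to $\phi$.
\end{proof}

Propositions \ref{upper} and \ref{lower} give $\inc{k}=\ESOav{k}$. With Theorem \ref{GO}, this proves the main theorem.

\begin{thm}\label{main}
For every vocabulary and every $k\ge1$,
\[ \inc{k}=\ESOv{k}=\NT{k}. \]
\end{thm}

\subsection{Capturing $\NT{k}$ with independence logic}

To extend the upper bound, we need a sentence $\tau_\alpha$ for one more kind of leaf.

\begin{lem}\label{sort}
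If the leaf $\alpha$ is an independence atom, then some $\tau_\alpha\in\ESOv{k}$ satisfies \eqref{leaf}.
\end{lem}

\begin{proof}
Let $\alpha$ be $\vec v\,\bot_{\vec u}\,\vec w$. By Theorem \ref{GO}, applied to the vocabulary of $\M^*$, it is enough to decide $\M\models_{X_\alpha}\alpha$ from $\M^*$ in time $O(n^k)$.

Run through the at most $n^k$ values $\vec a$ of $\vec x_\alpha$, and list $s_{\vec a}(\vec u\vec v\vec w)$ whenever $G_\alpha(\vec a)$ holds. Each $\vec a$ costs a bounded number of look-ups. Sort the list lexicographically by radix sort, with one pass over $n$ buckets per coordinate, and delete repetitions. The list now has one block for each value of $\vec u\vec v$, containing the associated values of $\vec w$ in order. The atom holds iff any two consecutive blocks with the same value of $\vec u$ contain the same values of $\vec w$. Each block enters at most two of these comparisons. So the running time, and all addresses and contents, are $O(n^k+n)=O(n^k)$.
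\end{proof}

To extend the lower bound, we eliminate the inclusion atoms from \eqref{star}. Let $\vec x=x_1\ldots x_k$. Following \cite{ghk13}, call a team $X$ \emph{$\vec x$-universal} if $s\mapsto s(\vec x)$ is a bijection from $X$ onto $M^k$.

\begin{lem}\label{incind}
For every atom $\vec u\subseteq\vec v$ there is a formula $\iota\in\FO(\bot)$ without universal quantifiers such that
\[ \M\models_X\vec u\subseteq\vec v\iff\M\models_X\iota \]
for all $\vec x$-universal teams $X$ whose domain contains $\vec u\vec v$ and no bound variable of $\iota$.
\end{lem}

\begin{proof}
With $|\vec e\,|=k$ and $|\vec w_i|=|\vec v|$, put
\begin{align*}
\gamma_i&:=\exists\vec e\,\exists b\,\big(\vec e\,\bot\,\vec e\ \wedge\ \vec w_i\,\bot\,b\ \wedge\ (\vec x=\vec e\to b=e_1)\ \wedge\ (b=e_1\to\vec w_i=\vec v)\big),\\
\iota&:=\exists\vec w_1\exists\vec w_2\exists\vec w_3\,\big((\vec u=\vec v\vee\vec u=\vec w_1\vee\vec u=\vec w_2\vee\vec u=\vec w_3)\wedge\gamma_1\wedge\gamma_2\wedge\gamma_3\big),
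\end{align*}
where all bound variables are new and each $\gamma_i$ has its own copy of $\vec e$ and $b$. Existential quantifiers extend each assignment in exactly one way, so we identify the members of $X$ with their extensions.

Assume that $\iota$ holds, and consider the witnesses for $\gamma_i$. The tuple $\vec e$ is constant. Since $X$ is $\vec x$-universal, some $r\in X$ satisfies $\vec x=\vec e$, and hence $b=e_1$. Given $s\in X$, the atom $\vec w_i\,\bot\,b$ provides $s'\in X$ with $s'(\vec w_i)=s(\vec w_i)$ and $s'(b)=r(b)$. Then $s'$ satisfies $b=e_1$, so $s(\vec w_i)=s'(\vec v)$. Thus every value of $\vec w_i$ lies in $X(\vec v)$, and the first conjunct of $\iota$ gives $X(\vec u)\subseteq X(\vec v)$.

Conversely, assume that $X(\vec u)\subseteq X(\vec v)$, and choose $\pi\colon X\to X$ with $s(\vec u)=\pi(s)(\vec v)$. Consider the graph on $X$ with the edges $\{s,\pi(s)\}$, $s\ne\pi(s)$. Any $m\ge1$ vertices span at most $m$ edges, so one of them has at most two neighbours among the others. By induction, the graph has a proper colouring with colours $1,2,3$. Let
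\[ S_i:=\{\pi(s)\mid s\in X,\ \pi(s)\ne s,\ \pi(s)\text{ has colour }i\}. \]
If $S_i=\emptyset$, we satisfy $\gamma_i$ by letting $\vec w_i$ equal $\vec v$ and giving $b$ and all of $\vec e$ one constant value. Otherwise fix $r\in S_i$ and give $\vec e$ the constant value $r(\vec x)$. Let $b$ equal $e_1$ on $S_i$ and one fixed other element off $S_i$, and put
\[
s(\vec w_i):=\begin{cases}
s(\vec v)&\text{if }s\in S_i,\\
\pi(s)(\vec v)&\text{if }s\notin S_i\text{ and }\pi(s)\in S_i,\\
r(\vec v)&\text{otherwise.}
\end{cases}
\]
Both implications in $\gamma_i$ hold, the first because only $r$ satisfies $\vec x=\vec e$. Each member of $S_i$ is $\pi(s)$ for some $s$ of another colour, and such an $s$ is outside $S_i$. Hence the set of values of $\vec w_i$ is $S_i(\vec v)$ both on $S_i$ and off $S_i$, which gives $\vec w_i\,\bot\,b$. So $\gamma_i$ holds.

It remains to check the first conjunct of $\iota$ for each $s\in X$. If $\pi(s)=s$, then $s(\vec u)=s(\vec v)$. If not, let $i$ be the colour of $\pi(s)$. Then $\pi(s)\in S_i$ and $s\notin S_i$, so $s(\vec w_i)=\pi(s)(\vec v)=s(\vec u)$.
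\end{proof}

\begin{thm}\label{indep}
For every vocabulary and every $k\ge1$,
\[ \pind{k}=\ind{k}=\FO(\dep(\ldots),\subseteq,\bot_{\rm c})(k\forall)=\ESOv{k}. \]
\end{thm}

\begin{proof}
Each of the first three logics is contained in the next one: for the first two this is syntactic, and for the third we add Lemma \ref{sort} to the proof of Proposition \ref{upper}. By Theorem \ref{GO} and the proof of Proposition \ref{lower}, every sentence of $\ESOv{k}$ is equivalent to one of the form \eqref{star}. Its inclusion atoms are conjuncts of the matrix, which is evaluated in an $\vec x$-universal team. Replacing them as in Lemma \ref{incind}, with new bound variables each time, gives an equivalent sentence of $\pind{k}$.
\end{proof}

For every vocabulary, $\ESOv{k}<\ESOv{(k+1)}$; this consequence of the nondeterministic time hierarchy \cite{cook72} is Corollary 2.21 of \cite{dk12}. Both hierarchies are therefore strict at every level.

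\begin{cor}
For every vocabulary and every $k\ge1$,
\begin{itemize}
\item $\inc{k}<\inc{(k+1)}$,
\item $\ind{k}<\ind{(k+1)}$.
\end{itemize}
\end{cor}

\section{Conclusion}

Both directions of the characterization of $\inc{k}$ rest on one fact: under the strict semantics, an assignment arising in the evaluation of a sentence is determined by its values on the universal variables. The same two translations show that inclusion, independence and pure independence atoms all give $\NT{k}$ with $k$ universal quantifiers. Dependence atoms alone are not covered by our lower bound, since Lemma \ref{incind} uses the power of an independence atom to require that an assignment exists.

\end{document}
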